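\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[matrix,arrow]{xy}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\Aff{\mathbb{A}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cD{\mathcal{D}}
\def\fsl{\mathfrak{sl}}
\def\Gr{\operatorname{Gr}}
\def\Fl{\operatorname{Fl}}
\def\Pic{\operatorname{Pic}}
\def\Br{\operatorname{Br}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\End{\operatorname{End}}
\def\Sp{\operatorname{Sp}}
\def\PSp{\operatorname{PSp}}
\def\GL{\operatorname{GL}}
\def\PGL{\operatorname{PGL}}
\def\tr{\operatorname{tr}}
\def\ch{\operatorname{ch}}
\def\td{\operatorname{td}}
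\def\Pf{\operatorname{Pf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\begin{document}

\title{Rationality of the locus of K3 curves of genus fourteen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the locus in $\cM_{14}$ of hyperplane sections of K3 surfaces is a
rational variety. We do so by identifying a Severi--Brauer bundle over the moduli
space of K3 surfaces of genus 14 with the orbit space $\Gr(5,14)/\PSp_6$, using a
rigid vector bundle on a Gushel--Mukai sixfold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

We work over $\CC$. Denote by $\cF_g$ the coarse moduli space of primitively
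polarized K3 surfaces $(S,H)$ of degree $2g-2$, and by $\cP_g$ that of pairs
$(S,C)$ with $C$ a smooth member of $|H|$. The two forgetful maps
\begin{equation}\label{forget}
\xymatrix{
\cF_g & \cP_g \ar[l] \ar[r] & \cK_g\subset\cM_g
}
\end{equation}
relate $\cF_g$ to the \emph{K3 locus} $\cK_g$, the closure of the image of $\cP_g$
in the moduli space of curves. For $g=11$ and $g\geq13$ the map on the right is
birational, by a theorem of Ciliberto, Lopez and Miranda \cite[Theorem 5]{CLM}. Its
inverse can be described by means of vector bundles on $C$, as Mukai showed in genus
eleven \cite{Mu11} and Feyzbakhsh in general \cite{Fe}. In this range $\cK_g$ is thus
a uniruled variety of dimension $19+g$, and it is unirational exactly when $\cF_g$ is.

To decide whether $\cK_g$ is rational one needs a parametrization of degree one.
For $g\leq10$ and $g=12,13,16,18,20$, Mukai described the general K3 surface of genus
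$g$ inside a homogeneous space, and so parametrized $\cF_g$ by orbit spaces of linear
groups \cite{Mu10,Mu18,Mu13,Mu16}. Orbit spaces of this kind have recently been used
by R\'ios Ortiz to prove that $\cM_g$ is stably rational for $g\leq10$ \cite{RO}.
Genus fourteen is the first one not reached by Mukai's methods. Nuer proved that
$\cF_{14}$ is unirational \cite{Nu}, and Farkas and Verra proved that the universal
K3 surface $\cF_{14,1}$ is rational \cite{FV}. Both papers use cubic fourfolds of
discriminant $26$. The construction of Farkas and Verra depends on a marked point,
which moves in a K3 surface. It therefore shows that $\cK_{14}$ is unirational, but
it does not show that $\cK_{14}$ is stably rational. Our main result is the following.

\begin{customthm}{\ref{Tmain}}
The moduli space $\cP_{14}$ and the K3 locus $\cK_{14}\subset\cM_{14}$ are rational.
\end{customthm}

The proof rests on an orbit space model in genus fourteen in which no point of the
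surface is chosen. Let $W$ be a symplectic vector space of dimension six and let $J_0$
be the $14$-dimensional space of its traceless self-adjoint endomorphisms. For a
five-dimensional subspace $V\subset J_0$, let $X_V$ be the double cover of $\Gr(2,V)$
whose fibre over the pencil $\langle a,b\rangle$ is given by
\begin{equation}\label{eqintro}
16\,y^2=4\tr(abab)-\tr(ab)^2 .
\end{equation}
For general $V$ this is a smooth Gushel--Mukai sixfold. Set
$$
Z=\Gr(5,J_0)/\PSp(W).
$$
On the other side, the Hilbert square $S^{[2]}$ of a general K3 surface of genus
fourteen carries an ample class $\lambda=5H-18\delta$ with $\dim|\lambda|=5$, where
$2\delta$ is the class of the divisor of non-reduced subschemes.

\begin{customthm}{\ref{Tmodel}}
The assignment $V\mapsto X_V$ maps $Z$ birationally onto a Noether--Lefschetz divisor
of discriminant $26$ in the moduli space of Gushel--Mukai sixfolds. There is a dominant
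rational map $Z\dashrightarrow\cF_{14}$ whose generic fibre is birational to the
Severi--Brauer variety $|\lambda|$ or to its dual.
\end{customthm}

The main point is to recover $V$ from the sixfold. Equation (\ref{eqintro}) has a
matrix factorization, which gives a vector bundle $\cG_V$ of rank six on $X_V$. Up to a
twist, its dual is a maximal isotropic subbundle of an orthogonal bundle coming from the
Grassmannian. Since the rank of $\cG_V$ equals the dimension of $X_V$, a comparison of
Euler classes determines the square of the vanishing part of $\ch_3(\cG_V)$
(Proposition \ref{square}). This one number gives both the discriminant $26$ and the
equality $\chi(\cG_V,\cG_V)=2$. The bundle is then determined by its Chern character,
and $V$ can be read off from the bundle (Proposition \ref{recon}).

In \S\ref{rational} we prove that $Z$ is rational. In \S\ref{K3locus} we compare the
Brauer classes of $|H|$ and $|\lambda|$ and find that $\cP_{14}$ is birational to
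$Z\times\PP^9$. Both classes are killed by $3$. Because of them, our method does not
decide whether $\cF_{14}$ itself is stably rational.

Several of our tools are borrowed. The matrix factorization of \S\ref{quartic} is a
restriction of the factorization of Igusa's quartic on the half-spin representation of
$\operatorname{Spin}_{12}$, which Abuaf used to construct spherical bundles on quartic
double fivefolds \cite{Ab}; see also \cite{AM}. We verify directly the identities we
need. The uniqueness argument for a bundle with $\chi=2$ is Mukai's \cite{MuTata}, and
the comparison of Euler classes is a topological form of a theorem of Edidin and Graham
\cite{EG}. The passage from sixfolds to K3 surfaces relies on the work of O'Grady,
Debarre--Kuznetsov and Kuznetsov--Perry recalled in Theorems \ref{GMfacts} and
\ref{periodfacts}.

Throughout, $\sim$ denotes birational equivalence, and $Y/\Gamma$ denotes a variety
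with function field $\CC(Y)^\Gamma$.

\section{A quartic on pairs of self-adjoint endomorphisms}\label{quartic}

Let $(W,\omega)$ be a symplectic space of dimension six, and write $x^\dagger$ for the
adjoint of $x\in\End(W)$. We set
$$
T(x)=\tfrac12\tr(x),\qquad J=\{a\in\End(W)\mid a^\dagger=a\},\qquad J_0=J\cap\ker T,
\qquad G=\PSp(W).
$$
The map $a\mapsto\omega(a\,\cdot,\cdot)$ identifies $J$ with $\wedge^2W^\vee$. The group
$G$ acts on $J_0$ irreducibly, by conjugation. It preserves the non-degenerate form
$T(ab)$ and the cubic form $N(a)=\Pf\omega(a\,\cdot,\cdot)/\Pf\omega$.

A general element of $J$ is diagonalizable, with three eigenvalues of multiplicity two.
Hence every $x\in J$ satisfies
\begin{equation}\label{CH}
x^3-T(x)x^2+\tfrac12\big(T(x)^2-T(x^2)\big)x-N(x)=0 .
\end{equation}
For $a,b\in J_0$ we define
$$
m(a,b)=ab-\tfrac12T(ab)\in\End(W),\qquad q(a,b)=\tfrac12T(abab)-\tfrac14T(ab)^2 .
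$$

\begin{lem}\label{identities}
a) The polynomial $q$ defines a section of $\cO(2)$ on $\Gr(2,J_0)$.

b) The square of the matrix
\begin{equation}\label{Phi}
\Phi(a,b)=\begin{pmatrix} m(a,b)&m(b,b)\\ -m(a,a)&-m(b,a)\end{pmatrix}
\in\End(W\oplus W)
\end{equation}
is the scalar $q(a,b)$.
\end{lem}

\begin{proof}
For $a\in J_0$, relation (\ref{CH}) reads
\begin{equation}\label{adjoint}
a\,m(a,a)=m(a,a)\,a=N(a).
\end{equation}
Multiplying by $b\in J_0$ and taking traces we get $T(a^3b)=\frac12T(a^2)T(ab)$. It
follows that $q(a,b+sa)=q(a,b)$ for all $s\in\CC$. As $q$ is symmetric and of bidegree
$(2,2)$, this proves a).

By symmetry in $a$ and $b$, point b) amounts to the two identities
$$
m(a,b)\,m(b,b)=m(b,b)\,m(b,a),\qquad m(a,b)^2-m(b,b)\,m(a,a)=q(a,b).
$$
By (\ref{adjoint}), both sides of the first one are equal to
$N(b)a-\frac12T(ab)m(b,b)$. For the second we may assume that $a$ and $b$ are
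invertible. Then $x=ab$ is self-adjoint for the symplectic form
$\omega(b\,\cdot,\cdot)$, and its Pfaffian with respect to this form is $N(a)N(b)$.
Applying (\ref{CH}) to this form and dividing by $x$ we find
$$
x^2-T(x)x+\tfrac12\big(T(x)^2-T(x^2)\big)=N(a)N(b)\,b^{-1}a^{-1}=m(b,b)\,m(a,a).
$$
The left-hand side is $m(a,b)^2-q(a,b)$.
\end{proof}

\begin{lem}\label{singular}
The singular locus of the divisor $\{q=0\}$ has codimension at least $7$ in
$\Gr(2,J_0)$.
\end{lem}

\begin{proof}
Let $\Sigma\subset J_0\times J_0$ be the set of linearly independent pairs at which $dq$
vanishes. We must show that $\dim\Sigma\leq21$. The orthogonal of $J_0$ in $J$ consists
of the scalars, so the equations of $\Sigma$ are
\begin{equation}\label{crit}
aba-\tfrac12T(ab)\,a\in\CC\cdot1,\qquad bab-\tfrac12T(ab)\,b\in\CC\cdot1 .
\end{equation}
Elements of $J$ have even rank, and by symmetry we may assume that
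$\operatorname{rk}a\geq\operatorname{rk}b$.

If $a$ is invertible, then $b\in\langle a^{-1},a^{-2}\rangle$, and such pairs depend on
at most $16$ parameters. The elements of rank two in $J$ depend on $9$ parameters, so the
pairs with $\operatorname{rk}a=2$ depend on at most $18$.

Let $Y\subset J_0$ be the set of elements of rank four. It is open in the hypersurface
$N=0$. This hypersurface is irreducible, since a linear factor of $N$ would be
$G$-invariant. For $a\in Y$ consider the endomorphism $b\mapsto aba$ of $J$. It can be
identified with the second exterior power of the transpose of $a$. Thus it has rank six,
and its image consists of the elements of $J$ vanishing on $\ker a$. This image contains
$a$ and does not contain $1$. It is the orthogonal of the kernel for the trace form, so
$T$ does not vanish on the kernel. We conclude that
$$
E=\{(a,b)\in Y\times J_0\mid aba\in\CC a\}
$$
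is a vector bundle of rank $9$ on $Y$, hence irreducible of dimension $22$.

A non-zero scalar has rank six, so $\Sigma\cap(Y\times J_0)\subset E$. It remains to
find a point of $E$ not satisfying (\ref{crit}). Write $W$ as an orthogonal sum of three
copies of a symplectic plane and take, in block form,
$$
a=\begin{pmatrix}1&0&0\\0&-1&0\\0&0&0\end{pmatrix},\qquad
b=\begin{pmatrix}0&0&1\\0&0&0\\1&0&0\end{pmatrix}.
$$
Then $aba=0$ and $T(ab)=0$, while $bab=\operatorname{diag}(0,0,1)$.
\end{proof}

We now fix a decomposition $W=L\oplus L^\vee$ into Lagrangian subspaces. It gives
\begin{equation}\label{decomp}
J_0=\fsl(L)\oplus R,\qquad R=\wedge^2L\oplus\wedge^2L^\vee .
\end{equation}
Here $a\in\fsl(L)$ acts on $L^\vee$ by its transpose, and $R$ consists of the
off-diagonal blocks.

\begin{lem}\label{triples}
a) Let $a,b\in\fsl(L)$ be general. Then $L$ and $L^\vee$ are simple, non-isomorphic
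modules over the algebra generated by $a$ and $b$. In particular they are the only
non-zero proper submodules of $W$.

b) Three general elements of $J_0$ generate the algebra $\End(W)$.
\end{lem}

\begin{proof}
a) We may take $a$ diagonal, with distinct eigenvalues. If all the entries of $b$ are
non-zero, both modules are simple. An isomorphism between them would be a diagonal matrix
conjugating $b$ to its transpose. This forces $b_{12}b_{23}b_{31}=b_{21}b_{32}b_{13}$,
which fails for general $b$.

b) Take $a,b$ as in a), and $c\in R$ with both components non-zero. No non-zero proper
subspace of $W$ is invariant under $a$, $b$ and $c$, so Burnside's theorem applies.
\end{proof}

\begin{defin}\label{good}
A five-dimensional subspace $V\subset J_0$ is \emph{good} if $q$ cuts out a smooth divisor
on $\Gr(2,V)$, if $V$ contains an invertible element, and if the products $ab$, with
$a,b\in V$, generate $\End(W)$ as an algebra with unit.
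\end{defin}

\begin{prop}\label{generalgood}
A general $V\in\Gr(5,J_0)$ is good.
\end{prop}

\begin{proof}
The group $\GL(J_0)$ acts transitively on $\Gr(2,J_0)$. By Kleiman's transversality
theorem and Lemma \ref{singular}, the sixfold $\Gr(2,V)$ misses the singular locus of
$\{q=0\}$ and is transverse to its smooth locus.

The three eigenvalues of a general $a\in V$ are distinct and non-zero, and their sum is
zero. Their squares are therefore distinct, and $a$ is a polynomial in $a^2$. Thus the
algebra generated by the products contains $V$, and we conclude by Lemma
\ref{triples} b).
\end{proof}

\section{A rank six bundle on a Gushel--Mukai sixfold}\label{bundle}

A \emph{Gushel--Mukai sixfold} is a double cover $\pi:X\to\Gr(2,V)$, with $\dim V=5$,
branched along a smooth quadric section. We denote by $\iota$ the covering involution and
by $\cU$ the tautological subbundle, and we set $h=c_1(\cU^\vee)$. We use the same
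symbols for bundles and classes on the Grassmannian and for their pullbacks to $X$. Let
$$
\Lambda=\mathrm{U}^{\oplus2}\oplus E_8(-1)^{\oplus2}\oplus\langle-2\rangle^{\oplus2},
$$
where $\mathrm U$ is the hyperbolic plane. We will use the following known facts.

\begin{theorem}\label{GMfacts}
a) {\rm(\cite[\S2]{DK1})} An isomorphism between two Gushel--Mukai sixfolds covers an
isomorphism $\Gr(2,V)\to\Gr(2,V')$ induced by a linear map $V\to V'$.

b) {\rm(\cite[\S3]{DK2})} The map $\pi^*$ is an isomorphism on integral cohomology in
degrees less than $6$. The orthogonal $H^6(X,\ZZ)_{00}$ of $\pi^*H^6(\Gr(2,V),\ZZ)$ is
isometric to $\Lambda$. Its non-zero Hodge numbers are $h^{4,2}=h^{2,4}=1$ and
$h^{3,3}=20$.

c) {\rm(\cite[\S2]{KP})} Let $\mathcal A_X\subset D^b(X)$ consist of the objects $F$ such
that $H^*(X,F(-i))=H^*(X,F\otimes\cU(-i))=0$ for $0\leq i\leq3$. Then
$\Ext^k(F,F')\cong\Ext^{2-k}(F',F)^\vee$ for all $F,F'\in\mathcal A_X$.
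\end{theorem}

By b) and Poincar\'e duality, the $\iota$-anti-invariant part of $H^*(X,\QQ)$ is
$H^6(X,\QQ)_{00}$. In particular it is annihilated by every class of positive degree coming
from the Grassmannian.

Let now $V\subset J_0$ be good and let $X=X_V$ be the sixfold $y^2=q$. On $\Gr(2,V)$
consider the bundle $M=\cU\otimes W$ and the map
$$
\varphi:M\longrightarrow\cU^\vee\otimes W\cong M(1),\qquad
u\otimes x\mapsto\big(u'\mapsto m(u,u')x\big).
$$
If $a,b$ is a basis of a fibre of $\cU$, the isomorphism $\cU^\vee\cong\cU(1)$ is given by
$f\mapsto f(b)a-f(a)b$, and the matrix of $\varphi$ is (\ref{Phi}). Hence $\varphi^2=q$.
Letting $y$ act as $\varphi$, we obtain a sheaf $\cG=\cG_V$ on $X$ with $\pi_*\cG=M$. It is
maximal Cohen--Macaulay, hence locally free of rank six. The pair $(y-\varphi,y+\varphi)$
is a matrix factorization of $y^2-q$, so we have an exact sequence on $X$
\begin{equation}\label{mainseq}
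0\to\iota^*\cG(-1)\to M\to\cG\to0,
\end{equation}
in which the subbundle is the image of $y-\varphi:M(-1)\to M$.

\begin{defin}
We denote by $w=w_V\in H^6(X,\QQ)_{00}$ the anti-invariant part of $\ch(\cG)$.
\end{defin}

The class $w$ is algebraic, and (\ref{mainseq}) gives
\begin{equation}\label{chG}
\ch(\cG)=\frac{\ch(M)}{1+e^{-h}}+w .
\end{equation}

\begin{lem}\label{integral}
The class $w$ lies in the dual lattice of $H^6(X,\ZZ)_{00}$. In particular
$2w\in H^6(X,\ZZ)_{00}$ and $w^2\in\frac12\ZZ$.
\end{lem}

\begin{proof}
The classes $c_1(\cG)$ and $c_2(\cG)$ come from the Grassmannian. By Wu's formula
$c_3\equiv\operatorname{Sq}^2c_2+c_1c_2$, so does the reduction of $c_3(\cG)$ modulo $2$.
Thus $c_3(\cG)=\pi^*x+2z$, with $x$ and $z$ integral. As $\ch_3-\frac12c_3$ is a polynomial
in $c_1$ and $c_2$, the class $w$ is the orthogonal projection of $z$. The last assertion
follows from the inclusion $2\Lambda^\vee\subset\Lambda$.
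\end{proof}

To compute $w^2$ we need the following lemma (compare \cite{EG}). Chern classes of formal
twists by fractional powers of a line bundle are defined by the usual formulas.

\begin{lem}\label{euler}
Let $M$ be a vector bundle of rank $2n$ on a smooth connected projective variety, endowed
with a non-degenerate symmetric form with values in a line bundle $\cL$. If $E$ and $E'$
are isotropic subbundles of rank $n$, then
$c_n(E\otimes\cL^{-1/2})=\pm c_n(E'\otimes\cL^{-1/2})$ in rational cohomology.
\end{lem}

\begin{proof}
There is a smooth connected finite cover on which $\cL$ is a square
\cite[Theorem 4.1.10]{La}, and pulling back to it is injective on rational cohomology. So we
may assume that $\cL$ is trivial. Topologically we then have $M=M_{\mathbb R}\otimes\CC$,
where the form is positive definite on $M_{\mathbb R}$. An isotropic subspace contains no
non-zero purely imaginary vector. Taking real parts therefore identifies both $E$ and $E'$
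with $M_{\mathbb R}$, and their Euler classes agree up to sign.
\end{proof}

\begin{prop}\label{square}
We have $w^2=-\frac{13}{2}$.
\end{prop}

\begin{proof}
The bundle $M$ carries the non-degenerate symmetric form
$(u\otimes x,u'\otimes x')\mapsto\omega(x,x')\,u\wedge u'$, with values in $\cO(-1)$. Since
$m(u,u')^\dagger=m(u',u)$, the map $\varphi$ is skew for this form. The adjoint of
$y-\varphi$ is thus $y+\varphi$, and the subbundle in (\ref{mainseq}) is isotropic. So is
the subbundle $\cU\otimes L$, with $L\subset W$ Lagrangian.

Set $t=h/2$ and let $\pm\rho$ be the Chern roots of $\cU(\frac12)$, so that
$\rho^2=t^2-c_2(\cU)$. The twist by $\cO(\frac12)$ of the subbundle in (\ref{mainseq}) is
dual to $\cG(\frac12)$. Lemma \ref{euler} gives
\begin{equation}\label{eulereq}
c_6\big(\cG(\tfrac12)\big)=\pm\rho^6 .
\end{equation}

We compute the left-hand side from (\ref{chG}), which can be written
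$$
\ch\big(\cG(\tfrac12)\big)=6\cosh\rho\,(1+\tanh t)+w .
$$
The formula $\log c=\sum_{k\geq1}(-1)^{k-1}(k-1)!\ch_k$ gives
$c(\cG(\frac12))=(1-\rho^2)^3\exp(o_1+o_3+o_5)$, where
$$
o_1=6t,\qquad o_3=6\rho^2t-4t^3+2w,\qquad o_5=6\rho^4t-24\rho^2t^3+\tfrac{96}{5}t^5 .
$$
Since $tw=0$, the terms of the exponential of degrees $2$, $4$ and $6$ are
$$
18t^2,\qquad 30t^4+36\rho^2t^2,\qquad 44t^6+48\rho^2t^4+54\rho^4t^2+2w^2 .
$$
Hence
$$
c_6\big(\cG(\tfrac12)\big)=44t^6-42\rho^2t^4-\rho^6+2w^2 .
$$
Writing $c_2=c_2(\cU)$, on $X$ we have $h^6=10$, $h^4c_2=4$ and $h^2c_2^2=c_2^3=2$. Therefore
$$
t^6=\tfrac5{32},\qquad\rho^2t^4=-\tfrac3{32},\qquad\rho^6=-\tfrac{35}{32},
$$
and (\ref{eulereq}) becomes $\frac{381}{32}+2w^2=\pm\frac{35}{32}$. So $w^2$ is either
$-\frac{173}{32}$ or $-\frac{13}{2}$. The first value is excluded by Lemma \ref{integral}.
\end{proof}

\section{Reconstructing the subspace from the sixfold}\label{reconstruction}

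In this section we prove the following.

\begin{prop}\label{recon}
Let $V$ and $V'$ be good, and let $f:X_V\to X_{V'}$ be an isomorphism such that
$f^*w_{V'}=w_V$. Then $V$ and $V'$ lie in the same $G$-orbit.
\end{prop}

We first need a lemma.

\begin{lem}\label{chi}
The bundle $\cG$ belongs to $\mathcal A_X$, and $\chi(\cG,\cG)=2$.
\end{lem}

\begin{proof}
As $\pi_*\cG=\cU\otimes W$, the first assertion says that $\cU(-i)$ and
$\cU\otimes\cU(-i)$ are acyclic on $\Gr(2,5)$ for $0\leq i\leq3$. This follows from Bott's
theorem.

By Riemann--Roch, (\ref{chG}) and the equality $\pi_*\cO_X=\cO\oplus\cO(-1)$, we have
$$
\chi(\cG,\cG)=\int_X\frac{\ch(M^\vee\otimes M)\td_X}{(1+e^h)(1+e^{-h})}-w^2
=36\int_{\Gr(2,5)}\frac{\ch(\cU^\vee\otimes\cU)\td_{\Gr}}{1+e^h}-w^2 .
$$
Set $p(j)=\chi(\cU^\vee\otimes\cU(j))$. Expanding $(1+e^h)^{-1}$ in powers of $e^h-1$, we see
that the last integral is the value at $z=-1$ of the rational function
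$\sum_{j\geq0}p(j)z^j$. Now $\cU^\vee\otimes\cU=\cO\oplus S^2\cU^\vee(-1)$, and Weyl's
dimension formula gives $\chi(S^2\cU^\vee(j-1))=15\binom{j+5}{6}$. Hence
$$
\sum_{j\geq0}p(j)z^j=\frac{1+3z+z^2}{(1-z)^7}+\frac{15z}{(1-z)^7},
$$
and the value at $-1$ is $-\frac18$. By Proposition \ref{square} we get
$\chi(\cG,\cG)=-\frac92+\frac{13}2=2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{recon}]
By Theorem \ref{GMfacts} a), the map $f$ covers an isomorphism induced by a linear map
$j:V\to V'$. It commutes with the covering involutions, so it multiplies the coordinate $y$
by a constant. After rescaling $j$ we may assume that this constant is $1$. Then
$\cG'=f^*\cG_{V'}$ is obtained from $M$ in the same way as $\cG=\cG_V$, with $m(a,b)$
replaced by $m(ja,jb)$. Since $\End(\cU)=\CC$, we have
\begin{equation}\label{homs}
\Hom(\cG,\cG')=\{g\in\End(W)\mid g\,m(a,b)=m(ja,jb)\,g\ \text{ for all }a,b\in V\},
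\end{equation}
and similarly for $\Hom(\cG',\cG)$. As $V$ and $V'$ are good, Schur's lemma shows that a
non-zero homomorphism in either direction is an isomorphism.

By (\ref{chG}) and our hypothesis, $\ch(\cG')=\ch(\cG)$. Lemma \ref{chi} and Theorem
\ref{GMfacts} c) then give
$$
2=\chi(\cG,\cG')\leq\dim\Hom(\cG,\cG')+\dim\Hom(\cG',\cG).
$$
So (\ref{homs}) contains an invertible element $g$.

For $a\in V$ put $a'=g^{-1}(ja)g$. We have
$ab-\frac12T(ab)=a'b'-\frac12T(a'b')$. Since $T(1)=3$, taking traces gives $T(ab)=T(a'b')$,
and therefore
$$
ab=a'b'\qquad\text{for all }a,b\in V .
$$
If $a$ and $b$ are invertible, then $a^{-1}a'=b(b')^{-1}$. This element $k$ is thus
independent of $a$ and $b$, and $a'=ak=k^{-1}a$ for all $a\in V$. It follows that $k$ commutes
with all the products $ab$, so $k$ is a scalar and $V'=gVg^{-1}$.

Finally, the elements of $V$ and of $gVg^{-1}$ are self-adjoint, so $g^\dagger g$ commutes
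with $V$. It is therefore a scalar, and a multiple of $g$ lies in $\Sp(W)$.
\end{proof}

\section{Rationality of the orbit space}\label{rational}

The goal of this section is the following theorem.

\begin{theorem}\label{Zrational}
The variety $Z=\Gr(5,J_0)/G$ is rational of dimension $24$.
\end{theorem}

We use two standard tools, for which we refer to \cite[\S3]{CTS}.

\begin{itemize}
\item \emph{The no-name lemma.} If a linear algebraic group $\Gamma$ acts generically freely on
$Y$, then every $\Gamma$-linearized vector bundle on $Y$ is equivariantly trivial over a dense
invariant open set.

\item \emph{The slice lemma.} If $\Gamma'\subset\Gamma$ is a closed subgroup preserving a
subvariety $Y'\subset Y$, and $\Gamma\times^{\Gamma'}Y'\to Y$ is birational, then
$Y/\Gamma\sim Y'/\Gamma'$.
\end{itemize}

\begin{lem}\label{flags}
We have $\dim Z=24$ and $Z\sim\Fl(1,2,4;J_0)/G$.
\end{lem}

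\begin{proof}
Set $Y=\Gr(5,\wedge^2W^\vee)$. We claim that $\PGL(W)$ acts generically freely on $Y$. Let
$g\in\GL(W)$ preserve a general $V\in Y$. The Pfaffian cuts out on $\PP(V)$ a general cubic
threefold \cite[\S8]{Be}, and such a threefold has no non-trivial projective automorphisms
\cite{MM}. Hence $g$ acts on $V$ as a scalar, which we may take to be $1$. Choose as $\omega$
a general element of $V$. Then $g$ lies in $\Sp(W)$ and commutes with three general elements of
$J$. By Lemma \ref{triples} b) it is a scalar.

Let $\cV$ be the tautological subbundle on $Y$. The scalars of $\GL(W)$ act with weight $-2$ on
$\wedge^2W^\vee$, and with weight $2$ on the line bundle $\det\cV\otimes(\det W)^2$. After
twisting by this line bundle, both $\cV$ and $\wedge^2W^\vee/\cV$ are $\PGL(W)$-linearized. The
no-name lemma gives
$$
\Fl(5,14;\wedge^2W^\vee)/\PGL(W)\ \sim\ \big(Y/\PGL(W)\big)\times\PP^9\ \sim\
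\Fl(1,2,3,5;\wedge^2W^\vee)/\PGL(W),
$$
and these varieties have dimension $50-35+9=24$. The hyperplane $J_0$ and the line
$\CC\omega$ in $\wedge^2W^\vee$ both have a dense orbit and stabilizer $G$. By the slice lemma
the variety on the left is birational to $Z$, and the one on the right to
$\Fl(1,2,4;J_0)/G$.
\end{proof}

We return to the decomposition (\ref{decomp}). Let $\Gamma\subset G$ be the stabilizer of the
unordered pair $\{L,L^\vee\}$. It has two components. The identity component
$\GL(L)/\{\pm1\}$ maps isomorphically onto $\GL(\wedge^2L)$, and we denote its centre by
$\Gamma_0\cong\CC^*$. The elements of the other component exchange the two summands of $R$. We
set $F=\Fl(1,2;\fsl(L))$.

\begin{lem}\label{slice}
a) The map $G\times^\Gamma F\to\Fl(1,2;J_0)$ is birational.

b) The group $\Gamma/\Gamma_0$ acts generically freely on $F$, and $\Gamma$ acts generically
freely on $F\times R^{\oplus2}$.

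c) The group $\Gamma$ acts generically freely on $R^{\oplus3}$, and $R^{\oplus3}/\Gamma$ is
rational.
\end{lem}

\begin{proof}
a) By Lemma \ref{triples} a), an element of $G$ carrying a general point of $F$ into $F$ lies in
$\Gamma$. So the map is generically injective, and both sides have dimension $25$.

b) A general flag in $F$ has an adapted basis $a,b$ which is orthonormal for the trace form and
satisfies $N(a)N(b)\neq0$. An element of $\Gamma$ fixing the flag multiplies $a$ and $b$ by
signs. These signs are trivial because $N$ is invariant. By Lemma \ref{triples} a) and Schur's
lemma, the element lies in $\Gamma_0$. The second assertion follows, as $\Gamma_0$ acts freely on
$R\setminus\{0\}$.

c) Write a point of $R^{\oplus3}$ as $(e_i,f_i)_{1\leq i\leq3}$, with $e_i\in\wedge^2L$ and
$f_i\in\wedge^2L^\vee$. On the open set where the $e_i$ form a basis, $\GL(\wedge^2L)$ acts
freely, and the quotient map is given by the matrix $(f_j(e_i))$. The trace form restricts on $R$
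to a non-zero multiple of the duality pairing. As $\Gamma$ preserves it, the other component of
$\Gamma$ acts on this matrix by transposition. The quotient of a vector space by a linear
involution is rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Zrational}]
Let $\cQ$ be the tautological quotient of $\fsl(L)$ of rank six on $F$. By Lemmas \ref{flags} and
\ref{slice} a), the variety $Z$ is birational to the quotient by $\Gamma$ of the Grassmann bundle
$\Gr(2,\cQ\oplus R)$ over $F$. The bundle $\cQ$ is $\Gamma/\Gamma_0$-linearized. By Lemma
\ref{slice} b) we may therefore replace it by $\CC^6$, with trivial action. The Grassmannian
$\Gr(2,\CC^6\oplus R)$ contains the invariant open set
$\Hom(\CC^2,\CC^4\oplus R)=\Aff^8\times R^{\oplus2}$. We now apply the no-name lemma twice, using
parts b) and c) of Lemma \ref{slice}:
$$
Z\ \sim\ \frac{F\times R^{\oplus2}}{\Gamma}\times\Aff^8\ \sim\
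\frac{F\times R^{\oplus3}}{\Gamma}\times\Aff^2\ \sim\
\frac{R^{\oplus3}}{\Gamma}\times F\times\Aff^2 .
$$
The last variety is rational.
\end{proof}

\section{Periods and K3 surfaces of genus fourteen}\label{periods}

Let $V_6$ be a six-dimensional vector space. We denote by $\mathbf M^{\rm EPW}$ the
$20$-dimensional space of $\PGL(V_6)$-orbits of Lagrangian subspaces $A\subset\wedge^3V_6$
containing no non-zero decomposable vector. O'Grady \cite{OG1} attaches to $A$ a sextic
$Y_A\subset\PP(V_6)$ and a canonical double cover $\widetilde Y_A\to Y_A$. When
$\widetilde Y_A$ is smooth it is a hyperk\"ahler fourfold, deformation equivalent to the Hilbert
square of a K3 surface. The pullback $\lambda_A$ of the hyperplane class then has square $2$, and
$|\lambda_A|=\PP(V_6^\vee)$.

The periods of such polarized fourfolds lie in $\cD=\widetilde O^+(\Lambda)\backslash\Omega$. Here
$\Omega$ is a component of the period domain of $\Lambda$, and $\widetilde O^+(\Lambda)$ is the
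group of isometries that preserve $\Omega$ and act trivially on $\Lambda^\vee/\Lambda$. Exchanging
the two summands $\langle-2\rangle$ of $\Lambda$ defines an involution $r$ of $\cD$. Finally, let
$\mathbf M$ be the coarse moduli space of Gushel--Mukai sixfolds. We need the following results.

\begin{theorem}\label{periodfacts}
a) {\rm(\cite[\S3]{DK1}, \cite{DK3})} The space $\mathbf M$ is the quotient by $\PGL(V_6)$, acting
with finite stabilizers, of the space of pairs $(A,V_5)$, where $[A]\in\mathbf M^{\rm EPW}$ and
$V_5\subset V_6$ is a hyperplane with $A\cap\wedge^3V_5=0$.

b) {\rm(\cite{Ve}, \cite{OG3})} The period map of the fourfolds $(\widetilde Y_A,\lambda_A)$ extends
to an open embedding $\wp:\mathbf M^{\rm EPW}\to\cD$. If $\widetilde Y_A$ is singular, then $\wp(A)$
is orthogonal to a vector of $\Lambda$ of square $-10$.

c) {\rm(\cite{OG2})} The duality $A\mapsto A^\perp\subset\wedge^3V_6^\vee$ is an involution of
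$\mathbf M^{\rm EPW}$, and $\wp(A^\perp)=r(\wp(A))$.

d) {\rm(\cite[\S5]{DK2})} If $X$ corresponds to $(A,V_5)$, then, up to a Tate twist,
$H^6(X,\ZZ)_{00}$ is Hodge isometric to $\Lambda$ with the Hodge structure $\wp(A)$.
\end{theorem}

Consider the vectors $e\in\Lambda$ such that
\begin{equation}\label{vector}
e^2=-26,\qquad e/2\in\Lambda^\vee .
\end{equation}
They are primitive. Since $(e/2)^2\equiv-\frac12$ modulo $2\ZZ$, there are two possibilities for the
class of $e/2$ in $\Lambda^\vee/\Lambda$, and they are exchanged by $r$. By Eichler's criterion
\cite[Proposition 3.3]{GHS} this class determines the $\widetilde O^+(\Lambda)$-orbit of $e$. The
periods orthogonal to a vector (\ref{vector}) therefore form two irreducible divisors
$$
D_1,\quad D_2=r(D_1)\ \subset\ \cD .
$$
These are the two divisors of discriminant $26$ of \cite[\S6]{DIM}. At a very general point of
either one, the lattice of Hodge classes in $\Lambda$ is $\ZZ e$.

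\begin{prop}\label{onto}
For one value of $i\in\{1,2\}$, the map $V\mapsto X_V$ induces a birational map from $Z$ onto the
unique irreducible component $\mathbf M_i$ of the preimage of $D_i$ in $\mathbf M$ which dominates
$D_i$.
\end{prop}

\begin{proof}
By Proposition \ref{generalgood} we have a rational map $\mu:Z\dashrightarrow\mathbf M$. For a given
sixfold $X$, the Hodge classes in $H^6(X,\ZZ)_{00}$ form a negative definite lattice, so only
finitely many of them have square $-26$. By Lemma \ref{integral} and Propositions \ref{square} and
\ref{recon}, only finitely many orbits of good subspaces satisfy $X_V\cong X$. Hence the image of
$\mu$ has dimension $24$.

The Hodge class $2w_V$ satisfies (\ref{vector}), so the image of $\mu$ lies over $D_1\cup D_2$. These
divisors have dimension $19$, and by Theorem \ref{periodfacts} the non-empty fibres of
$\mathbf M\to\cD$ are irreducible of dimension $5$. Thus $Z$ dominates one of the $D_i$, and the
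image of $\mu$ is dense in $\mathbf M_i$.

Let now $V$ be very general, and let $f:X_V\to X_{V'}$ be an isomorphism, with $V'$ good. The lattice
of Hodge classes in $H^6(X_V,\ZZ)_{00}$ has rank one, so $f^*w_{V'}=\pm w_V$. Composing $f$ with
$\iota$ changes this sign. By Proposition \ref{recon}, the subspaces $V$ and $V'$ lie in the same
orbit.
\end{proof}

Let now $(S,H)\in\cF_{14}$. In $H^2(S^{[2]},\ZZ)=H^2(S,\ZZ)\oplus\ZZ\delta$, where $\delta^2=-2$,
consider the classes
$$
\lambda=5H-18\delta,\qquad e=18H-65\delta .
$$
We have $\lambda^2=2$, $\lambda\cdot e=0$ and $e^2=-26$. The lattice $\lambda^\perp$ is isometric to
$\Lambda$, and $e$ satisfies (\ref{vector}) because $e\equiv\delta$ modulo $2$.

The minimal solution of $x^2-13y^2=-1$ is $(18,5)$, while $x^2-52y^2=5$ has no solution modulo $13$.
Under these conditions, the main theorem of Boissi\`ere, Cattaneo, Nieper-Wisskirchen and Sarti
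\cite{BCNS} says that
\begin{equation}\label{bcns}
\Pic(S)=\ZZ\cdot H\quad\Longrightarrow\quad\lambda\text{ is ample and }
\operatorname{Aut}(S^{[2]})\cong\ZZ/2\ZZ .
\end{equation}
We number the two divisors so that the period of $(S^{[2]},\lambda)$ lies in $D_1$.

\begin{lem}\label{FtoD}
The period of $(S^{[2]},\lambda)$ defines a birational map $\cF_{14}\dashrightarrow D_1$.
\end{lem}

\begin{proof}
Both varieties are irreducible of dimension $19$. Let $S$ have Picard number one, and let $S'$ have
the same image. Then $S'$ also has Picard number one, and the transcendental lattices of $S$ and $S'$
are Hodge isometric. Their discriminant group is $\ZZ/26\ZZ$, and its only isometries are $\pm1$.
Hence the Hodge isometry extends to $H^2(S,\ZZ)\to H^2(S',\ZZ)$, and $S\cong S'$ by the Torelli
theorem.
\end{proof}

A general $(S,H)$ has no non-trivial automorphisms, so there is a universal K3 surface over a dense
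open subset of $\cF_{14}$. After shrinking this subset, the linear systems $|H|$ on $S$ and
$|\lambda|$ on $S^{[2]}$ form Severi--Brauer schemes over it. We denote their generic fibres, which
are varieties over $K=\CC(\cF_{14})$, again by $|H|$ and $|\lambda|$.

\begin{theorem}\label{Tmodel}
The assignment $V\mapsto X_V$ maps $Z$ birationally onto a Noether--Lefschetz divisor of
discriminant $26$ in the moduli space of Gushel--Mukai sixfolds. There is a dominant rational map
$Z\dashrightarrow\cF_{14}$ whose generic fibre is birational to the Severi--Brauer variety
$|\lambda|$ or to its dual.
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{onto}. It shows that one of the $D_i$ meets the image of
$\wp$, and by Theorem \ref{periodfacts} c) both do. Thus both $\mathbf M_1$ and $\mathbf M_2$ are
defined.

Let $S$ be very general. The period of $(S^{[2]},\lambda)$ equals $\wp(A)$ for a unique
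$[A]\in\mathbf M^{\rm EPW}$. As $\ZZ e$ contains no vector of square $-10$, the fourfold
$\widetilde Y_A$ is smooth. By the polarized Torelli theorem \cite{Ve}, \cite[Theorem 1.10]{Ma},
polarized fourfolds of this type with the same period are isomorphic. So we have
$$
(S^{[2]},\lambda)\cong(\widetilde Y_A,\lambda_A).
$$
(That $S^{[2]}$ is a double EPW sextic is also proved in \cite{No}.) By (\ref{bcns}) this isomorphism
is unique up to the covering involution, so it gives a canonical identification
$|\lambda|=\PP(V_6^\vee)$. The stabilizer of $A$ in $\PGL(V_6)$ is trivial for the same reason, since
its elements lift to automorphisms of $\widetilde Y_A$.

By Theorem \ref{periodfacts} a), the fibre of $\mathbf M$ over $[A]$ is then a dense open subset of
$|\lambda|$. The resulting correspondence between the relative linear system and $\mathbf M_1$ is
constructible, because isomorphisms of polarized varieties are parametrized by a scheme of finite
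type. By Lemma \ref{FtoD} it is one-to-one at very general points. It is therefore birational.

In the same way, the fibre of $\mathbf M$ over $[A^\perp]$ is a dense open subset of
$\PP(V_6)=|\lambda|^\vee$. By Theorem \ref{periodfacts} c), the variety $\mathbf M_2$ is birational to
the dual Severi--Brauer scheme. As $Z$ is birational to $\mathbf M_1$ or to $\mathbf M_2$, the theorem
follows.
\end{proof}

\section{The K3 locus}\label{K3locus}

We are now in a position to prove our main result.

\begin{theorem}\label{Tmain}
The moduli space $\cP_{14}$ and the K3 locus $\cK_{14}\subset\cM_{14}$ are rational.
\end{theorem}

We first recall some classical facts on Severi--Brauer varieties over a field $K$ of characteristic
zero (see \cite[Chapter 5]{GS}, \cite{Ko}, \cite{Ro}).

\begin{itemize}
\item[i)] If $Y$ is smooth, projective and geometrically connected over $K$, there is a homomorphism
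$\partial:\Pic(Y_{\overline K})^{\rm Gal}\to\Br(K)$. It commutes with pullbacks and vanishes on line
bundles defined over $K$. The linear system of an effective invariant class $\xi$ descends to a
Severi--Brauer variety of class $\partial\xi$.

\item[ii)] The order and the index of the class of a Severi--Brauer variety of dimension $n-1$
divide $n$.

\item[iii)] If $P$ and $B$ are Severi--Brauer varieties with the same class and
$d=\dim P-\dim B\geq0$, then $P\sim B\times\PP^d$ over $K$.

\item[iv)] A Severi--Brauer surface is birational to its dual, by a quadratic transformation centred
at a general subscheme of length three.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Let $S$ be the generic K3 surface of genus fourteen, defined over $K=\CC(\cF_{14})$, and set
$\alpha=\partial H$. We have $h^0(H)=15$ and $h^0(2H)=54$. By ii) we get $15\alpha=108\alpha=0$, so
that $3\alpha=0$.

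Let us compute $\partial\lambda$. The class $-\delta$ is the determinant of the tautological bundle
$\cO_S^{[2]}$, which is defined over $K$. The class $H$ on $S^{[2]}$ pulls back to $p_1^*H+p_2^*H$ on
the blow-up of $S\times S$ along the diagonal, so its image under $\partial$ is $2\alpha$. Hence
$$
\partial\lambda=10\alpha=\alpha .
$$
Thus $|H|$ and $|\lambda|$, which have dimensions $14$ and $5$, have the same Brauer class. Its index
divides $\gcd(15,6)=3$, so it is the class of a Severi--Brauer surface $B$. By iii) and iv),
$$
|H|\sim|\lambda|\times\PP^9,\qquad
|\lambda|\sim B\times\PP^3\sim B^\vee\times\PP^3\sim|\lambda|^\vee .
$$
The generic fibre of $\cP_{14}\to\cF_{14}$ is a dense open subset of $|H|$. Theorem \ref{Tmodel} now
gives
$$
\cP_{14}\sim Z\times\PP^9,
$$
and this variety is rational by Theorem \ref{Zrational}. Finally, $\cP_{14}\to\cK_{14}$ is birational
by \cite[Theorem 5]{CLM}.
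\end{proof}

\begin{rem}\rm
The linear system $|nH|$ has class $n\alpha$. The same proof therefore shows that the moduli space of
pairs $(S,C)$, with $(S,H)\in\cF_{14}$ and $C\in|nH|$, is rational for every $n\geq1$ prime to $3$.
When $3$ divides $n$, this space is birational to the product of $\cF_{14}$ with a projective space,
and we do not know whether it is rational.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ab}
R.~Abuaf.
\newblock On quartic double fivefolds and the matrix factorizations of exceptional quaternionic
representations.
\newblock Preprint, 2017.

\bibitem{AM}
R.~Abuaf and L.~Manivel.
\newblock Gradings of Lie algebras, magical spin geometries and matrix factorizations.
\newblock {\em Represent. Theory}, 25:527--542, 2021.

\bibitem{Be}
A.~Beauville.
\newblock Determinantal hypersurfaces.
\newblock {\em Michigan Math. J.}, 48:39--64, 2000.

\bibitem{BCNS}
S.~Boissi\`ere, A.~Cattaneo, M.~Nieper-Wisskirchen, and A.~Sarti.
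\newblock The automorphism group of the Hilbert scheme of two points on a generic projective K3
surface.
\newblock In {\em K3 surfaces and their moduli}, Progr. Math. 315, pages 1--15. Birkh\"auser, 2016.

\bibitem{CLM}
C.~Ciliberto, A.~Lopez, and R.~Miranda.
\newblock Projective degenerations of K3 surfaces, Gaussian maps, and Fano threefolds.
\newblock {\em Invent. Math.}, 114:641--667, 1993.

\bibitem{CTS}
J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc.
\newblock The rationality problem for fields of invariants under linear algebraic groups.
\newblock In {\em Algebraic groups and homogeneous spaces}, pages 113--186. Narosa, 2007.

\bibitem{DIM}
O.~Debarre, A.~Iliev, and L.~Manivel.
\newblock Special prime Fano fourfolds of degree 10 and index 2.
\newblock In {\em Recent advances in algebraic geometry}, London Math. Soc. Lecture Note Ser. 417,
pages 123--155. Cambridge Univ. Press, 2015.

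\bibitem{DK1}
O.~Debarre and A.~Kuznetsov.
\newblock Gushel--Mukai varieties: classification and birationalities.
\newblock {\em Algebr. Geom.}, 5:15--76, 2018.

\bibitem{DK2}
O.~Debarre and A.~Kuznetsov.
\newblock Gushel--Mukai varieties: linear spaces and periods.
\newblock {\em Kyoto J. Math.}, 59:897--953, 2019.

\bibitem{DK3}
O.~Debarre and A.~Kuznetsov.
\newblock Gushel--Mukai varieties: moduli.
\newblock {\em Internat. J. Math.}, 31:2050013, 2020.

\bibitem{EG}
D.~Edidin and W.~Graham.
\newblock Characteristic classes and quadric bundles.
\newblock {\em Duke Math. J.}, 78:277--299, 1995.

\bibitem{FV}
G.~Farkas and A.~Verra.
\newblock The universal K3 surface of genus 14 via cubic fourfolds.
\newblock {\em J. Math. Pures Appl.}, 111:1--20, 2018.

\bibitem{Fe}
S.~Feyzbakhsh.
\newblock Mukai's program (reconstructing a K3 surface from a curve) via wall-crossing.
\newblock {\em J. Reine Angew. Math.}, 765:101--137, 2020; part II, {\em Pure Appl. Math. Q.}, 20,
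2024.

\bibitem{GS}
P.~Gille and T.~Szamuely.
\newblock {\em Central simple algebras and Galois cohomology}.
\newblock Cambridge Univ. Press, 2006.

\bibitem{GHS}
V.~Gritsenko, K.~Hulek, and G.~K.~Sankaran.
\newblock Abelianisation of orthogonal groups and the fundamental group of modular varieties.
\newblock {\em J. Algebra}, 322:463--478, 2009.

\bibitem{Ko}
J.~Koll\'ar.
\newblock Severi--Brauer varieties; a geometric treatment.
\newblock arXiv:1606.04368.

\bibitem{KP}
A.~Kuznetsov and A.~Perry.
\newblock Derived categories of Gushel--Mukai varieties.
\newblock {\em Compos. Math.}, 154:1362--1406, 2018.

\bibitem{La}
R.~Lazarsfeld.
\newblock {\em Positivity in algebraic geometry I}.
\newblock Springer, 2004.

\bibitem{Ma}
E.~Markman.
\newblock A survey of Torelli and monodromy results for holomorphic-symplectic varieties.
\newblock In {\em Complex and differential geometry}, pages 257--322. Springer, 2011.

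\bibitem{MM}
H.~Matsumura and P.~Monsky.
\newblock On the automorphisms of hypersurfaces.
\newblock {\em J. Math. Kyoto Univ.}, 3:347--361, 1964.

\bibitem{MuTata}
S.~Mukai.
\newblock On the moduli space of bundles on K3 surfaces I.
\newblock In {\em Vector bundles on algebraic varieties (Bombay, 1984)}, pages 341--413. Tata Inst.
Fund. Res., 1987.

\bibitem{Mu10}
S.~Mukai.
\newblock Curves, K3 surfaces and Fano 3-folds of genus $\leq10$.
\newblock In {\em Algebraic geometry and commutative algebra I}, pages 357--377. Kinokuniya, 1988.

\bibitem{Mu18}
S.~Mukai.
\newblock Polarized K3 surfaces of genus 18 and 20.
\newblock In {\em Complex projective geometry}, London Math. Soc. Lecture Note Ser. 179, pages
264--276. Cambridge Univ. Press, 1992.

\bibitem{Mu11}
S.~Mukai.
\newblock Curves and K3 surfaces of genus eleven.
\newblock In {\em Moduli of vector bundles}, Lecture Notes in Pure and Appl. Math. 179, pages
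189--197. Dekker, 1996.

\bibitem{Mu13}
S.~Mukai.
\newblock Polarized K3 surfaces of genus thirteen.
\newblock {\em Adv. Stud. Pure Math.}, 45:315--326, 2006.

\bibitem{Mu16}
S.~Mukai.
\newblock K3 surfaces of genus sixteen.
\newblock {\em Adv. Stud. Pure Math.}, 70:379--396, 2016.

\bibitem{No}
S.~Novario.
\newblock Geometric description of $\langle2\rangle$-polarised Hilbert squares of generic K3 surfaces.
\newblock arXiv:2201.05074.

\bibitem{Nu}
H.~Nuer.
\newblock Unirationality of moduli spaces of special cubic fourfolds and K3 surfaces.
\newblock arXiv:1503.05256.

\bibitem{OG1}
K.~O'Grady.
\newblock Irreducible symplectic 4-folds and Eisenbud--Popescu--Walter sextics.
\newblock {\em Duke Math. J.}, 134:99--137, 2006.

\bibitem{OG2}
K.~O'Grady.
\newblock Dual double EPW-sextics and their periods.
\newblock {\em Pure Appl. Math. Q.}, 4:427--468, 2008.

\bibitem{OG3}
K.~O'Grady.
\newblock Periods of double EPW-sextics.
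\newblock {\em Math. Z.}, 280:485--524, 2015.

\bibitem{RO}
\'A.~D.~R\'ios Ortiz.
\newblock The moduli of curves is stably rational for $g\leq10$.
\newblock arXiv:2612.18104.

\bibitem{Ro}
P.~Roquette.
\newblock On the Galois cohomology of the projective linear group and its applications to the
construction of generic splitting fields of algebras.
\newblock {\em Math. Ann.}, 150:411--439, 1963.

\bibitem{Ve}
M.~Verbitsky.
\newblock Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds.
\newblock {\em Duke Math. J.}, 162:2929--2986, 2013.

\end{thebibliography}

\end{document}
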